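# Which collision laws come from frictionless contact? A classification in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Feres and Ward classified the linear collision maps of two rigid bodies whose impulse acts at the contact point. We drop linearity, determinism and the point-impulse axiom, and determine which laws are limits of ordinary frictionless collisions of microscopically roughened bodies. When one body is fixed, in any dimension $n\ge2$ and for any inertia tensor, they are exactly the instantaneous, energy-conserving, homogeneous and reciprocal laws. For two free bodies the same holds, with momentum conservation added, among laws depending only on the relative motion. In particular, every Cox–Feres–Ward law is realized, and so are laws with an impulsive torque about the contact point.

## 1. Introduction

Cox, Feres and Ward [CFW] call a collision map of two rigid bodies in $\mathbb R^n$ *strict* if it is linear and time reversible, conserves energy and momentum, and has an impulse that is a force applied at the contact point. Their main theorem parametrizes the strict maps at a contact configuration by the linear subspaces of $\mathbb R^{n-1}$. It does not treat nonlinear or random laws, and it does not say which laws rigid contact can produce.

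The best results I know on these questions are the following.

* Wilkinson [W] found additional conservative linear laws in the plane, where the point-impulse axiom is not imposed. They include a family parametrized by $\mathbb{RP}^1$.
* For a *point particle*, Plakhov [P] and, independently in the plane, Angel, Burdzy and Sheffield [ABS] proved that the reflection laws of rough surfaces are exactly the laws symmetric with respect to the cosine measure.
* For a *rotating body*, Rudzis [R] treated a planar disk with rotationally symmetric mass and a fixed straight wall. The disk carries well-separated "satellites", so that typically only one touches the wall during a collision. He classified the resulting laws. They conserve the rolling momentum, are governed by a symmetric kernel in one angle, and include the planar no-slip law.

Theorem 1 below covers all dimensions, general shapes and inertia tensors, arbitrary semialgebraic roughness on both bodies, and arbitrary measurable dependence on the contact configuration. Already in the plane, the answer is larger than that of [CFW] and [R]: general roughness does not conserve the rolling momentum.

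There are two limitations. For two free bodies, I do not decide which dependence on the total momentum is possible. For $n=2,3$, the roughened bodies constructed here are rigid but need not be connected.

## 2. Setting and results

Let $n\ge2$, $G=SE(n)$ and $N=\dim G=n(n+1)/2$. Write $g=(x,R)$ for the motion $b\mapsto Rb+x$. For $F\subset\mathbb R^n\times\mathbb R^n$ put
$$O(F)=\{g\in G:\ gb=a\text{ for some }(a,b)\in F\}.$$
Its *slice* at $R$ is $O(F)_R=\{a-Rb:(a,b)\in F\}$.

The bodies $B_1,B_2\subset\mathbb R^n$ are compact and are the closures of their nonempty interiors $B_j^\circ$. The element $g$ describes the position of $B_2$ relative to $B_1$. As in [CFW], we assume that the contact set is smooth: $\Omega=O(B_1^\circ\times B_2^\circ)$ is a smoothly bounded open set, with boundary $\Lambda$. For example, $B_1$ may be any smooth convex body, possibly with flat faces, and $B_2$ a smooth convex body of positive curvature.

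Either $B_1$ is fixed or both bodies are free. Each free body has a left-invariant kinetic energy metric, which is kept unchanged when the body is roughened.

Modulo overall rigid motions, a state is $\xi=(g,v,d)$. Here $v\in T_gG$ is the relative velocity, measured in the quotient metric. The vector $d$ is the orthogonal component of the velocity along overall rigid motions (the diagonal subspace of [CFW]). It encodes the total linear and angular momentum, and is absent if $B_1$ is fixed. The energy is $\mathcal E=(|v|^2+|d|^2)/2$. A frictionless impact reflects $v$ orthogonally and fixes $d$. Write $-\xi=(g,-v,-d)$.

Let $\mathbf n$ be the unit normal of $\Lambda$ pointing into $\Omega$. Let $\Gamma$ be the set of incoming states, those with $g\in\Lambda$ and $\langle v,\mathbf n\rangle>0$. Let $\mu$ be the flux through $\Gamma$ of $e^{-\mathcal E}$ times Liouville measure, normalized to mass one. Write
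$$v=|v|\,u(p),\qquad u(p)=p+\sqrt{1-|p|^2}\,\mathbf n,$$
where $p$ lies in the open unit ball $\mathbb D_g\subset T_g\Lambda$. Under $\mu$, given $g$, the variables $p,|v|,d$ are independent, $p$ is uniform (the cosine law), and $d$ is a centered Gaussian.

A *collision law* is a Markov kernel from incoming states $\xi$ to outgoing states $\xi'=(g',v',d')$. We identify it with the joint distribution $\gamma$ of $(\xi,-\xi')$ on $\Gamma\times\Gamma$, where $\xi$ has distribution $\mu$. Consider three properties.

* **(C) Conservation.** Almost surely $g'=g$, $d'=d$ and $|v'|=|v|$.
* **(H) Homogeneity.** The kernel commutes with multiplying all velocities by a positive constant.
* **(R) Reciprocity.** The measure $\gamma$ is invariant under exchanging the two factors.

A law is *objective* if the distribution of $v'$ depends only on $(g,v)$. This is automatic when $B_1$ is fixed.

Write $-v'=|v|u(q)$. Objective laws satisfying (C), (H), (R) correspond exactly to measurable fields $(\kappa_g)_{g\in\Lambda}$ of symmetric probability measures on $\mathbb D_g\times\mathbb D_g$ with uniform marginals. The measure $\kappa_g$ is the distribution of $(p,q)$ given $g$.

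A *scatterer* is a compact semialgebraic set $O\subset\Omega$. Start from $\xi\in\Gamma$, move freely, and reflect specularly at $O$. Almost surely the trajectory returns to $\Lambda$, at a time $\tau_O(\xi)$ and in a state $S_O(\xi)$ (see §3). Denote this deterministic law by $\gamma_O$.

A *roughening* is a sequence of pairs of compact semialgebraic sets $B_j^k\subset B_j^\circ$ such that every compact subset of $B_j^\circ$ lies in $B_j^k$ for large $k$. Frictionless motion of these bodies is the billiard with scatterer $O(B_1^k\times B_2^k)$. A law is *realizable* if it is the weak limit of $\gamma_{O(B_1^k\times B_2^k)}$ for some roughening.

**Theorem 1.**

1. *Every realizable law satisfies* (C), (H) *and* (R).
2. *Every objective law satisfying* (C), (H) *and* (R) *is realizable by bodies that are finite unions of balls. If $n\ge4$ and the $B_j^\circ$ are connected, it is also realizable by connected bodies.*

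*In particular, if $B_1$ is fixed, a law is realizable if and only if it satisfies* (C), (H) *and* (R).

**Corollary 2.** *For a fixed or free $B_1$, the realizable linear deterministic laws correspond exactly to measurable fields of subspaces $L_g\subset T_g\Lambda\cong\mathbb R^{N-1}$. The law is $-1$ on $L_g\oplus\mathbb R\mathbf n$ and the identity on the orthogonal complement.*

*Proof.* By (C), a realizable linear law has the form $(v,d)\mapsto(C_gv,d)$ with $C_g$ orthogonal. It exchanges the two half-spaces, so $C_g\mathbf n=-\mathbf n$. Every law of this form is objective and satisfies (C) and (H). The map $p\mapsto q=-C_gp$ preserves the uniform measure, so (R) is equivalent to $C_g^2=I$. Apply Theorem 1. ∎

The strict maps of [CFW] are those for which $L_g$ lies in the $(n-1)$-dimensional space of point impulses tangent to $\Lambda$. Thus every measurable field of strict maps on $\Lambda$ is realizable. But for $n=3$, for instance, the realizable linear laws are indexed by subspaces of $\mathbb R^5$, and the strict ones only by subspaces of $\mathbb R^2$. The total reversal $v\mapsto-v$ is realizable in every dimension, although it reverses rolling motion.

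**Plan of the proof.** A *mirror system* is a scatterer of dimension at most $N-1$. Call it *flat* if it is a finite union of compact semialgebraic sets, each contained in a hypersurface
$$\{g:\ gb\in H\cap B_1^\circ\},\qquad b\in B_2^\circ,\quad H\subset\mathbb R^n\text{ an affine hyperplane}.$$
In §4 we approximate the law by flat mirror systems. In §5 we approximate these by sets $O(F)$. In §6 we replace $F$ by a product, that is, by a pair of bodies.

The small windows, pairing of beams and multiscale filling in §4 follow ideas from [P] and [ABS]. Collimation by crossed parabolic cylinders is classical in antenna design. Section 5 uses Falconer's digital sundial theorem [F], which Burdzy and Kulczycki [BK] applied to a different mirror problem.

## 3. Flux estimates and necessity

"Area" means $(N-1)$-dimensional measure in $G$. The topological boundary $\partial O$ of a scatterer has finite area and is a smooth hypersurface outside a set of dimension at most $N-2$. A trajectory is *regular* if it has finitely many reflections, all transversal and at smooth points, and exits transversally through $\Lambda$.

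We use the standard invariance of Liouville measure for billiards [CFS, Ch. 6]. The singular set and tangencies are met only by a null set of trajectories. Trajectories from distinct incoming states are disjoint in phase space, and passage between hypersurfaces preserves flux. Hence there is a constant $C_0$, independent of $O$, such that
$$\int\#\{t<\tau_O:g(t)\in X\}\,d\mu\le C_0\operatorname{area}(X),\qquad \int\tau_O\,d\mu\le C_0\operatorname{vol}(\Omega\setminus O).\tag{1}$$
Here $X$ is any Borel subset of a mirror system. In particular, almost every trajectory is regular.

Fix a metric on phase space and put
$$\Delta(O,O')=\int\min\{1,\ \operatorname{dist}(S_O,S_{O'})+|\tau_O-\tau_{O'}|\}\,d\mu .$$
A trajectory meeting a scatterer $Z$ meets $\partial Z$. So (1) gives
$$O\setminus Z=O'\setminus Z\quad\Longrightarrow\quad\Delta(O,O')\le C_0\operatorname{area}(\partial Z).\tag{2}$$

**Proof of Theorem 1(1).** Put $O_k=O(B_1^k\times B_2^k)$. The map $-S_{O_k}$ is a $\mu$-preserving involution. So $\gamma_{O_k}$ is symmetric, and (R) follows.

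This map also commutes with scaling velocities. Thus $\mathcal E$ is independent of the pair $(\xi,-\xi')$ with velocities divided by $\sqrt{\mathcal E}$. Independence passes to weak limits, which gives (H).

Every $g\in\Omega$ lies in $O_k$ for large $k$. By (1), $\tau_{O_k}\to0$ in measure. Speeds are bounded in terms of the energy, so the displacements of both bodies tend to zero in measure. Energy is conserved exactly, and so is total momentum when both bodies are free. This gives (C). ∎

The next lemma will be used twice to replace a mirror system by a more complicated set.

**Lemma 3.** *Let $\Sigma$ be a mirror system, and let $O_k,Z_k$ be scatterers with $\limsup\operatorname{area}(\partial Z_k)\le\eta$. Suppose that all accumulation points of sequences $g_k\in O_k\setminus Z_k$ lie in $\Sigma$. Suppose also that almost every point of $\Sigma$ has a neighborhood $\mathcal V$, in which $\Sigma=\{f=0\}$ with $df\ne0$, such that:*

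1. *the areas of $(\mathcal V\cap\partial O_k)\setminus Z_k$ are bounded;*
2. *almost everywhere on these sets, the angle between the normal line and $\nabla f$ tends to zero uniformly;*
3. *for each $t>0$ and all large $k$, no regular $O_k$-trajectory avoiding $Z_k$ passes inside $\mathcal V$ between $\{f>t\}$ and $\{f<-t\}$.*

*Then $\limsup\Delta(O_k,\Sigma)\le C_0\eta$.*

*Proof.* Fix $\varepsilon>0$. Outside a set of measure $\varepsilon$, the $\Sigma$-trajectories are regular and have all their reflections in a fixed finite collection of the neighborhoods $\mathcal V$.

By (1) and hypothesis 1, there is $M$ with the following property. Outside a set $X_k$ of measure at most $C_0\eta+\varepsilon+o(1)$, the $O_k$-trajectory is regular, avoids $Z_k$ and the null sets excluded in hypothesis 2, and has at most $M$ reflections in those neighborhoods.

Fix a retained $\xi$, and let $k\to\infty$ through indices with $\xi\notin X_k$. The $O_k$-trajectory follows the $\Sigma$-trajectory until just before its first reflection time $t_*$. During a sufficiently short fixed interval about $t_*$, it stays in $\mathcal V$.

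Free flight changes $df(v)$ at a bounded rate, and each reflection changes $|df(v)|$ by $o(1)$. So $|df(v)|$ stays bounded below on this interval. Reflections occur only where $f=o(1)$, so they all occur at times $t_*+o(1)$.

If their number were even, the trajectory would continue through $\Sigma$, contrary to hypothesis 3. Their number is therefore odd, and their composition is the reflection in $\Sigma$ up to $o(1)$.

Repeating this at each reflection gives $S_{O_k}\xi\to S_\Sigma\xi$ and $\tau_{O_k}(\xi)\to\tau_\Sigma(\xi)$. Dominated convergence gives $\limsup\Delta\le C_0\eta+2\varepsilon$. ∎

## 4. Approximating a law by flat mirrors

**Proposition A.** *For every objective law $\gamma$ satisfying* (C), (H), (R) *there are flat mirror systems $\Sigma_k$ with $\gamma_{\Sigma_k}\to\gamma$ weakly and $\tau_{\Sigma_k}\to0$ in measure.*

We first work with straight rays in the Euclidean space $E=T_gG$, for a fixed $g\in\Omega$.

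### 4.1. The available reflections

For $b$ in the nonempty open set $B_2^\circ\cap g^{-1}B_1^\circ$, let $E_b\subset E$ be the $n$-dimensional space of gradients at $g$ of the functions $\tilde g\mapsto f\cdot\tilde gb$, $f\in\mathbb R^n$. A vector or a 2-plane is *allowed* if it lies in some $E_b$. The allowed vectors are the normals of flat mirrors through $g$.

**Lemma 4.** *The bivectors of allowed planes span $\bigwedge^2E\cong\mathfrak{so}(E)$.*

*Proof.* Identify $E\cong E^*\cong\bigwedge^2\mathbb R^{n+1}$ linearly, so that a force $f$ applied at $b$, in body coordinates, becomes $(b,1)\wedge(f,0)$. Then $E_b=\beta\wedge\mathbb R^{n+1}$ with $\beta=(b,1)$.

Let $\lambda$ be an alternating bilinear form on $E$ vanishing on all these $E_b$. Put
$$T(\beta,f,\beta',f')=\lambda(\beta\wedge f,\ \beta'\wedge f').$$
The polynomial $T(\beta,f,\beta,f')$ vanishes for $\beta$ in an open cone, hence identically. So $T$ changes sign under the transpositions $(12)$, $(34)$ and $(13)$, and is alternating. But it also changes sign under the even permutation $(13)(24)$. Thus $T=0$ and $\lambda=0$. ∎

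A *frame* is an ordered orthonormal basis $(u,w_1,\dots,w_{N-1})$ of $E$. Its first vector is the direction of a ray. A *move* applies to the frame a reflection $r$ with allowed normal and with $ru\ne\pm u$.

**Lemma 5.** *Any two frames are joined by a finite sequence of moves.*

*Proof.* Being joined by moves is an equivalence relation. If an allowed plane $P$ is not orthogonal to $u$, every rotation in $P$ is a product of two moves. Indeed, write it as a product of two reflections with normals in $P$. The first normal is free, and only finitely many choices are excluded.

Allowed planes depend polynomially on $(b,f,f')$, and allowed vectors span $E$. So the allowed planes not orthogonal to $u$ are dense among allowed planes. By Lemma 4, some of them have generators $X_1,\dots,X_l$ forming a basis of $\mathfrak{so}(E)$.

The products $e^{t_1X_1}\cdots e^{t_lX_l}$ with small $t_i$ cover a neighborhood of the identity, and each is a product of moves. Hence the equivalence classes are open, and so are unions of components of $O(N)$. A single move exchanges the two components. ∎

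### 4.2. Returning a beam to its source

Fix any orthogonal splitting $E=E_0\oplus\mathbb R\mathbf n$. Let $E_+$ be the open half-space containing $\mathbf n$, let $\mathbb D$ be the open unit ball of $E_0$, and define $u(p)$ as before.

Call a polygonal path *clean* if no vertex lies on a nonadjacent edge. A *lens* is a small piece of a parabolic cylinder whose normals lie in one allowed plane. It acts by reflection.

**Lemma 6.** *Let $\mathcal D\subset E_+$ be a connected open cone, and let $p_0\ne q_0$ satisfy $u(p_0),u(q_0)\notin\overline{\mathcal D}$. Suppose each of the two rays from $0$ in these directions can be deflected into $\mathcal D$ by one move. Then for every $\eta>0$ there is a clean billiard path in $E_+$ from $0$ to $0$, with initial direction $u(p_0)$ and final direction $-u(q_0)$, such that:*

* *its mirrors are lenses or hyperplane pieces with allowed normals, and all but the first and last lie in $\mathcal D$;*
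* *for $p$ near $p_0$, the ray leaving $0$ in direction $u(p)$ returns exactly to $0$, in direction $-u(\psi(p))$;*
* *$\psi$ is a local diffeomorphism with $\|D\psi(p_0)^{\pm1}\|<1+\eta$.*

*Proof.* **Step 1: a rough path.** Choose frames $(u(p_0),w_i)$ and $(-u(q_0),w_i')$ such that the projections of the $w_i$ to $E_0$ are mutually orthogonal, and likewise for the $w_i'$. Call their lengths $\lambda_i,\lambda_i'>0$.

The hypothesis gives paths $0,y_1,y_2$ and $0,y_1',y_2'$ with moves at $y_1,y_1'$ and with $y_2,y_2'\in\mathcal D$. Dilate the second so that $[y_1',y_2']$ is farther from $0$ than all of $[y_1,y_2]$. Join $y_2$ to $y_2'$ by a long generic polygonal path in $\mathcal D$ whose directions span $E$. The resulting loop is clean.

Choose large, rapidly increasing numbers $T_1,\dots,T_{N-1}$, and take the loop long enough for the following marks. Mark additional generic vertices in $\mathcal D$ at arclengths $t_i\approx\lambda_iT_i$ from the start. After all of these, mark vertices at arclengths $t_i'\approx\lambda_i'T_i$ from the end. The approximations can be as close as we wish.

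Assign a frame to each edge, with first vector along the edge. Use the chosen frames on the first and last edges, and their images under the two moves on the neighboring edges.

**Step 2: replacing corners by moves.** At each vertex in $\mathcal D$, join the incoming frame to the outgoing frame by Lemma 5. At each of the two marked vertices with index $i$, include one distinguished move for which $P=\operatorname{span}(u,w_i)$ is allowed and the normal lies in $P$. Here and below $(u,w_i)$ denotes the current frame.

Realize each sequence of moves by a polygonal line with two infinite end rays. For generic edge lengths this line is clean. Indeed, given a vertex and a nonadjacent edge, vary the length of the intervening edge next to that edge. This moves the vertex relative to the edge in a nonparallel direction.

Insert copies of these lines, scaled by a small factor $s$, at the corners. The loop now fails to close by $O(s)$. Since its directions in $\mathcal D$ span $E$, changes of size $O(s)$ in the long edges close it again. For small $s$ it remains clean. Put a small hyperplane mirror at each vertex other than $0$. From now on, $t_i,t_i'$ denote the arclengths of the distinguished vertices.

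**Step 3: lenses.** We replace the distinguished mirrors by tangent lenses. We arrange that after $i-1$ lenses, the beam issuing from $0$ follows the gradient of $\operatorname{dist}(\cdot,S)$, where $S$ is an affine subspace parallel to $w_1,\dots,w_{i-1}$. On the central ray this distance will equal arclength. Initially $S=\{0\}$. A hyperplane mirror preserves this description, by reflecting $S$.

Let $z$ be the $i$th distinguished vertex, and let $u^+,w_i^+\in P$ be the reflections of $u,w_i$. Put
$$c=z-t_iu\in S,\qquad c^+=z-t_iu^+,\qquad S^+=c^++\operatorname{span}(w_1,\dots,w_{i-1},w_i^+).$$
Use the parabolic cylinder
$$|\pi_P(y-c)|=\langle y-c^+,u^+\rangle ,$$
where $\pi$ denotes orthogonal projection. It passes through $z$ with normal $u-u^+$, and all its normals lie in $P$.

Let $W=\operatorname{span}(w_{i+1},\dots,w_{N-1})$. Since $c-c^+\in P$, on the cylinder we have
$$\operatorname{dist}(y,S)^2=|\pi_P(y-c)|^2+|\pi_W(y-c)|^2=\operatorname{dist}(y,S^+)^2 .$$
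The gradients of the two distances are thus distinct unit vectors with equal tangential components. They are mirror images, which completes the induction.

After $N-1$ lenses, $S$ is a hyperplane and the beam is exactly parallel. Consider a ray with initial direction $u(p_0)+\sum\phi_iw_i+O(|\phi|^2)$. To first order, its offset along $w_i$ grows at rate $\phi_i$ until the $i$th lens and is constant afterwards. Its final offsets are therefore $t_i\phi_i$.

Perform the same construction backwards from the other end. It gives a parallel beam with offsets $t_i'\phi_i'$ in the same frame. By the inverse function theorem, each nearby forward ray is the reverse of a unique backward ray, so it returns exactly to $0$. The singular values of $D\psi(p_0)$ are $t_i\lambda_i'/(t_i'\lambda_i)$, which are as close to $1$ as we wish. ∎

### 4.3. One window

**Lemma 7.** *Let $\kappa$ be a symmetric probability measure on $\mathbb D\times\mathbb D$ with uniform marginals, and let $\varepsilon>0$. There are $\delta>0$ and finitely many compact semialgebraic hyperplane pieces in $E_+$, with allowed normals and pairwise intersections of zero area, with the following property.*

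*Launch a ray from a uniform point of $\{x\in E_0:|x|<\delta\}$ in direction $u(p)$, with $p$ independent and uniform. With probability greater than $1-\varepsilon$ it is regular and returns to $E_0$ in the same window. Writing its final direction as $-u(q)$, with $q$ arbitrary for the other rays, the distribution of $(p,q)$ is within Prokhorov distance $\varepsilon$ of $\kappa$.*

*Proof.* Partition $\mathbb D$ into finitely many small sets $Y_i$ with null boundaries. Fill almost all of each $Y_i$ with much smaller disjoint closed cubes, all translates of one another. Since $\kappa$ is symmetric with uniform marginals, we can discard a small proportion of the cubes and pair the rest so that the proportion lying in $Y_i$ with partner in $Y_j$ approximates $\kappa(Y_i\times Y_j)$. It suffices to send most rays from each cube to its partner.

Let $\mathcal D$ be the cone of directions $u(p)$ with $p$ outside all the cubes. It is open and connected, because $N-1\ge2$. By compactness there is $c>0$ such that every unit vector can be changed by at least $c$ in one move. If the cubes are small enough, a radial ray deflected by such a move leaves the cone over its cube and enters $\mathcal D$. Thus Lemma 6 applies to any corresponding interior points $p_0,q_0$ of paired cubes. Fix a small $\eta$.

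For all sufficiently small $\theta$, cut the first and last mirrors to the cones over the closed balls $B(p_0,\theta)$ and $B(q_0,\theta)$. Call the resulting set of mirrors a *network*. A ray from $0$ with parameter in either concentric ball of radius $(1-\eta)\theta$ traverses the network and returns within the other cone. Along all these rays $\|D\psi^{\pm1}\|<1+\eta$.

By Vitali's theorem, finitely many disjoint pairs of such balls fill almost all of the cubes. Dilate their networks about $0$ so that they, and the ray portions between their first and last mirrors, occupy disjoint spherical shells. The radial portions of a ray lie in its own two cones, which contain no mirrors of other networks. Hence the networks do not interfere.

The return map to $E_0$ is symplectic in position and tangential direction, and it sends $(0,p)$ to $(0,-\psi(p))$. Therefore the return position is
$$x'=-D\psi(p)^{-T}x+O(|x|^2),$$
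and similarly for $\psi^{-1}$. For small $\delta$, all the selected rays with $|x|\le(1-\eta)\delta$ follow their networks and return with $|x'|<\delta$.

Finally, replace each parabolic arc by a fine inscribed polygon. The new normals are allowed. The selected rays have finitely many transversal reflections, so almost all of them converge to their previous trajectories as the mesh tends to zero. Taking all errors small proves the lemma. ∎

### 4.4. Proof of Proposition A

First replace $\Lambda$ by a nearby parallel hypersurface $\Lambda'\subset\Omega$, bounding $\Omega'\subset\Omega$, and transport $\kappa_g$ along the normals. As $\Lambda'\to\Lambda$, the transported laws converge to $\gamma$. Free flight between the two hypersurfaces preserves flux, is defined outside a set of vanishing measure, and tends to the identity with duration tending to zero. So it suffices to approximate the transported law by mirrors in $\Omega'$. We now let $\mu$ and $S$ refer to $\Lambda'$, and write $m$ for the distribution of $g\in\Lambda'$.

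Fix $\varepsilon>0$ and a continuous test function $\varphi$ on pairs of states, with values in the unit ball of some $\mathbb R^l$. Let $\Phi(g)$ be its conditional expectation, given $g$, under the desired law.

At a Lebesgue point $g$ of $\Phi$, apply Lemma 7 to $\kappa_g$ with high accuracy, and scale the result into the open unit ball of $T_gG$. Transplant it to $G$ at a small scale $s$ as follows. A piece lying in $\{d(f\cdot gb)=c\}$ is replaced by a piece of
$$\{\tilde g:\ f\cdot(\tilde gb-gb)=sc\}.$$
We take the piece whose image in a semialgebraic chart at $g$, rescaled by $1/s$, is a graph over the original one. This is a flat mirror.

After rescaling, as $s\to0$, the mirrors converge smoothly to the original pieces, $\Lambda'$ converges to $E_0$, and free trajectories converge to straight lines, locally uniformly in $(v,d)$. Regular trajectories are stable under these perturbations.

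Consequently there is $\delta(g)>0$ such that, for all small $s$, we have a *cell* consisting of:

* a flat mirror system in $\Omega'\cap B(g,s)$;
* the window $W=\Lambda'\cap B(g,\delta(g)s)$;
* a compact set $X$ of states over $W$, with $\mu(X)\ge(1-\varepsilon)m(W)$.

The trajectories from $X$ are regular, stay in $B(g,s)$, last less than $\varepsilon$, and exit in $W$. Moreover,
$$\Big|\int_X\varphi(\xi,-S\xi)\,d\mu-\int_W\Phi\,dm\Big|\le\varepsilon\,m(W).\tag{3}$$

Choose $\delta_0>0$ such that $Y=\{g:\delta(g)\ge\delta_0\}$ has outer measure greater than $1-\varepsilon$. We place cells in rounds. Let $T$ be the union of the mirrors, windows and selected trajectories already placed. It is compact and meets $\Lambda'$ only in the windows.

If $Y\setminus T$ has outer measure greater than $\varepsilon$, Vitali's theorem supplies finitely many new cells whose balls are disjoint from each other and from $T$, and cover $m$-measure greater than $\varepsilon/2$. Their windows have total measure at least $c\,\delta_0^{N-1}\varepsilon$, for a fixed $c>0$. So the process stops after finitely many rounds, with disjoint windows of total measure at least $1-2\varepsilon$.

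By construction, no selected trajectory meets a mirror of another cell. Summing (3) shows that the expectation of $\varphi$ is within $6\varepsilon$ of the desired value. Also $\tau<\varepsilon$ outside a set of measure $3\varepsilon$. This proves Proposition A. ∎

## 5. Flat mirrors from sets of contact pairs

A flat mirror may be present only for a small set of rotations $R$. In contrast, each pair $(a,b)$ contributes to $O(F)$ for every $R$. This section makes the unwanted contributions negligible.

**Proposition B.** *For every flat mirror system $\Sigma$ and $\eta>0$ there is a compact semialgebraic $F\subset B_1^\circ\times B_2^\circ$ with $\dim O(F)\le N-1$ and $\Delta(O(F),\Sigma)<\eta$.*

We need two preliminaries.

**Conormals.** Suppose $\dim O(F)\le N-1$, that $O(F)$ is a smooth hypersurface near $g$, and that $gb=a$ with $(a,b)\in F$. Since $O(F)$ contains $\{\tilde g:\tilde gb=a\}$, its conormal at $g$ is
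$$f\cdot(dx+dR\,b),\qquad f\ne0\text{ normal to the slice}.\tag{4}$$
For $b\in B_2$, the $dx$ component is bounded below by a fixed fraction of the norm. The coarea formula then gives, for semialgebraic $X\subset O(F)$,
$$\operatorname{area}(X)\le C\int_{SO(n)}\mathcal H^{n-1}(X_R)\,dR.\tag{5}$$

**Falconer's theorem** ([F]; see also [FFJ, §4]). *Let $1\le k<l$, and let $\mathcal G$ be a Borel subset of $\{(\Pi,y):\Pi\in\operatorname{Gr}(k,l),\ y\in\Pi\}$. There is a Borel set in $\mathbb R^l$ whose orthogonal projection to $\Pi$ agrees with $\mathcal G_\Pi$ up to a $k$-dimensional null set, for almost every $\Pi$.*

If $\mathcal G$ is bounded, then for each $\eta>0$ there is a finite union $F_0$ of closed balls with
$$\int\mathcal H^k(\pi_\Pi F_0\,\triangle\,\mathcal G_\Pi)\,d\Pi<\eta.\tag{6}$$
To see this, use measurable selection to choose a point of Falconer's set above almost every $(\Pi,y)\in\mathcal G$. The distribution of the chosen points is inner regular, so the projections of some compact subset cover all but a small part of $\mathcal G$. The projections of its closed neighborhoods decrease to its own projections. Cover it by finitely many sufficiently small balls.

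### Proof of Proposition B

**Step 0: patches.** Near almost every one of its points, $\Sigma$ coincides with a hypersurface $\{gb\in H\}$. Choose body coordinates in which this point is the identity, $b=0$, and $H=\nu^\perp$ with $|\nu|=1$. Write $x=y+x_n\nu$ with $y\in H$.

Let $K\cong SO(n-1)$ be the stabilizer of $\nu$. For a unit vector $e$ near $\nu$, let $R_e$ be the shortest rotation taking $e$ to $\nu$. A rotation with $R^{-1}\nu=e$ is uniquely $R=hR_e$ with $h\in K$. We call $e$ the *tilt* and $h$ the *twist*.

A *patch* is a set
$$\{x_n=0,\ y\in D,\ e\in V,\ h\in U\},$$
where $D,V,U$ are small closed semialgebraic balls of equal radius about $0,\nu,I$. We require $\|h-I\|\le1/2$ on $U$. Let $D^+,V^+$ be the doubled balls, with $D^+\subset B_1^\circ$. If $n=2$, then $U=K$ is a point.

By Vitali's theorem and (2), we may assume that $\Sigma$ is a finite disjoint union of patches. We describe the construction for one patch. For several patches, take the unions of the sets constructed below; the hypotheses of Lemma 3 are checked at each patch in the same way. It suffices to obtain error $C\eta$, with $C$ depending only on the patches.

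**Step 1: selecting the twist.** Choose a semialgebraic open $U'\supset U$ such that $\overline{U'}\setminus U$ has measure less than $\eta$. Define
$$L_h:H\times H\to H,\qquad L_h(a,b)=a-hb.$$
Let $\square$ be the unit cube of $H$, and $H_\rho$ the closed ball of radius $\rho$ in $H$. We claim that there are a finite set $F_1\subset H\times H$ and $\rho>0$ with
$$\int_U|\square\setminus(L_hF_1+H_\rho)|\,dh+\int_{K\setminus U'}|L_hF_1+H_{3\rho}|\,dh<\eta.\tag{7}$$

Up to an isometry and a factor $\sqrt2$, the map $L_h$ is projection to $\Pi_h=(\ker L_h)^\perp$. The map $h\mapsto\Pi_h$ is continuous and injective. Choose an open neighborhood $\mathcal U$ of $\{\Pi_h:h\in U\}$ whose closure misses $\{\Pi_h:h\notin U'\}$. Apply (6), with very small error, prescribing the ball of radius $n$ for $\Pi\in\mathcal U$ and the empty set otherwise.

Now average over rotations $T$ in a fixed small neighborhood of the identity of $SO(2n-2)$. For each $h$, the distribution of $T^{-1}\Pi_h$ has bounded density, uniformly in $h$. Hence for some $T$ the quantity
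$$\int_U|\square\setminus L_hTF_0|\,dh+\int_{K\setminus U'}|L_hTF_0|\,dh$$
is less than $\eta/2$. Choose $\rho$ small, and then a sufficiently dense finite $F_1\subset TF_0$. This gives (7).

From now on $F_1$ and $\rho$ are fixed, and constants in $O(\cdot)$ may depend on them.

**Step 2: ideal plates.** Let $J$ fix $\nu$ and equal $-1$ on $H$. For every $R\in SO(n)$, the orthogonal matrix $RJ$ has determinant $(-1)^{n-1}$, so it has eigenvalue $1$. For almost every $R$ its fixed space is a line $\ell(R)$, and $I-RJ$ has range $\ell(R)^\perp$. Under Haar measure $\ell(R)$ is uniformly distributed, by invariance under conjugation of $RJ$.

Let $\alpha,\epsilon\to0$. Cover $V$ by $O(\alpha^{1-n})$ grid cells of diameter at most $c\alpha$, with centers $e_j$, where $c$ is a small constant. Put $R^{(j)}=RR_{e_j}^{-1}$. Say that $j$ is *active* at $R$ if $\ell(R^{(j)})$ makes angle at most $\alpha$ with $\nu$. Two facts hold.

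(a) If $j$ is active, then $|R^{(j)}\nu-\nu|\le2\alpha$, that is, $|e-e_j|\le2\alpha$. So only $O(1)$ indices are active at any $R$, and for them $R^{(j)}=h+O(\alpha)$.

(b) If $h\in U$ and $e$ lies in cell $j$, then $j$ is active. Indeed, $\|R^{(j)}J-hJ\|\le Cc\alpha$, while $I-hJ$ kills $\nu$ and has singular values at least $3/2$ on $H$. So a small $c$ suffices.

Let $z$ range over the points of $\epsilon\mathbb Z^{n-1}\subset H$ for which $z+\epsilon\square$ meets $D$. For each $z$, each $j$ and each $(a,b)\in F_1$, define a *plate* to be the closure of the set whose slice at $R$ is
$$z+\epsilon\big(a-R^{(j)}b+(I-R^{(j)}J)H_\rho\big)\tag{8}$$
when $j$ is active, and is empty otherwise. Let $\Sigma_{\alpha,\epsilon}$ be the union of the plates.

A plate is contained in $O(F[H_\rho])$, where
$$F[X]=\Big\{\big(z+\epsilon(a+w),\ \epsilon R_{e_j}^{-1}(b+Jw)\big):w\in X\Big\}.\tag{9}$$
For any compact semialgebraic $X\subset\mathbb R^n$, each slice of $O(F[X])$ lies in a hyperplane. So $\dim O(F[X])\le N-1$.

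By (4), the conormals of the plates are $dx_n+O(\alpha+\epsilon)$. By (5) and (a), their total area is bounded. By (a), the slice (8) is within $O(\alpha\epsilon)$ of
$$z+\epsilon\big(L_h(a,b)+(I+h)H_\rho\big)\subset H.$$
Thus all plates lie in a slab
$$\mathcal S=\{y\in D^+,\ e\in V^+,\ |x_n|\le C_1\alpha\epsilon\}.$$
For small $\alpha$, the projection of (8) to $H$ lies in $z+\epsilon(L_h(a,b)+H_{3\rho})$. When $h\in U$, it contains $z+\epsilon(L_h(a,b)+H_\rho)$.

**Step 3: the plates imitate the patch.** Let $Z\subset\mathcal S$ be the closure of the union of four sets:

1. the part of $\mathcal S$ with $h\in U'\setminus U$;
2. the part with $h\notin U'$ and $y\in\bigcup_z\big(z+\epsilon(L_hF_1+H_{3\rho})\big)$;
3. the part of the top face $x_n=C_1\alpha\epsilon$ over $D\times V\times U$ with $y\notin\bigcup_z\big(z+\epsilon(L_hF_1+H_\rho)\big)$;
4. the walls in $\mathcal S$ where $e$ lies on the boundary of a grid cell, or where $|y-z-\epsilon L_h(a,b)|=\epsilon\rho$ for some $z$ and $(a,b)\in F_1$.

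By (7) and the choice of $U'$, the top and bottom faces of $Z$ have area at most $C\eta$, with $C$ depending only on the patch. The lateral faces and walls have total area
$$O(\epsilon^{1-n}\cdot\epsilon^{n-2}\cdot\alpha\epsilon)+O(\alpha^{-1}\cdot\alpha\epsilon)+O(\alpha\epsilon)=O(\alpha+\epsilon).$$
Sets 1 and 2 contain all plate points with $h\notin U$. So $\Sigma_{\alpha,\epsilon}\setminus Z$ accumulates only on the patch. Hypotheses 1 and 2 of Lemma 3 were checked in Step 2.

For hypothesis 3, suppose a trajectory avoiding $Z$ traverses the slab near an interior point of the patch. Because of set 3, it meets the top face inside one of the cylinders $|y-z-\epsilon L_h(a,b)|<\epsilon\rho$. Because of set 4, it stays in that cylinder and in one cell $j$ while it is in the slab. By (b), the corresponding plate is a graph extending across this whole region. A regular billiard trajectory cannot cross it.

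Lemma 3 therefore gives
$$\limsup_{\alpha,\epsilon\to0}\Delta(\Sigma_{\alpha,\epsilon},\Sigma)\le C\eta.\tag{10}$$

**Step 4: selecting the tilt.** Apply (6) to hyperplanes $\ell^\perp$ in $\mathbb R^n$, with error $\alpha^n$. Prescribe $\pi_{\ell^\perp}H_\rho$ when $\ell$ is within angle $\alpha$ of $\nu$, and the empty set otherwise. Let $X_\alpha$ be the resulting union of balls.

Let $F$ be the union of the sets $F[X_\alpha]$ from (9), over all $z$, $j$ and $(a,b)$. Choose $\epsilon=\epsilon(\alpha)\to0$ so small that $F\subset B_1^\circ\times B_2^\circ$.

The map $I-R^{(j)}J$ has norm at most $2$ and factors through projection to $\ell(R^{(j)})^\perp$. Since $\ell(R^{(j)})$ is uniform, (5) shows that each $O(F[X_\alpha])$ differs from its plate by area $O(\epsilon^{n-1}\alpha^n)$. There are $O(\epsilon^{1-n}\alpha^{1-n})$ plates. So
$$\operatorname{area}\big(O(F)\,\triangle\,\Sigma_{\alpha,\epsilon}\big)=O(\alpha).$$
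Taking the closure of this semialgebraic set does not change its area. Now (2) and (10) prove the proposition. ∎

## 6. From contact pairs to bodies

In an actual pair of bodies, every point of one can strike every point of the other. We suppress the unwanted pairs by separating scales. Write $X^s$ for the closed $s$-neighborhood of $X\subset\mathbb R^n$.

**Proposition C.** *Let $F\subset B_1^\circ\times B_2^\circ$ be compact and semialgebraic, and suppose $\Sigma=O(F)$ has dimension at most $N-1$. There are finite unions of balls $A\subset B_1^\circ$ and $Q\subset B_2^\circ$ with $\Delta(O(A\times Q),\Sigma)$ arbitrarily small.*

*Proof.* A compact semialgebraic subset of $\Omega$ of dimension at most $N-2$ has zero area. Covering it by small balls, we see that it has a neighborhood which is a scatterer with arbitrarily small boundary area.

**Construction.** Let $\rho\to0$. Choose a $\rho^2$-dense set $(a_i,b_i)$, $1\le i\le l$, in $F$, and put $Q_0=\{b_1,\dots,b_l\}$. For $i=1,\dots,l$ in turn, choose:

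1. a number $0<r_i\le\rho^2$ with $r_i\le s_j$ for all $j<i$;
2. a finite $\rho r_i$-dense set $A_i\subset B(a_i,\rho)$;
3. a scatterer $Z_i$, with boundary area less than $\rho/l$, that is a neighborhood of $O\big(A_i\times\bigcup_{0\le j<i}Q_j\big)$ (this set has dimension $N-n\le N-2$);
4. a number $0<s_i\le\rho r_i$ with $O\big(A_i^{2s_i}\times\bigcup_{0\le j<i}Q_j\big)\subset Z_i$;
5. a finite $\rho s_i$-dense set $Q_i\subset B(b_i,r_i)$.

Put $A=\bigcup A_i^{s_i}$, $Q=\bigcup_{j\ge0}Q_j$ and $Z=\bigcup Z_i$. For small $\rho$, the sets $A,Q$ lie in the interiors of the bodies.

For $j<i$, choice 4 gives $O(A_i^{s_i}\times Q_j)\subset Z$. The same holds for $j>i$, because $Q_j$ is within $r_j\le s_i$ of $Q_0$. So outside $Z$, the set $O(A\times Q)$ equals
$$O_\rho=\bigcup_{i=1}^lO(A_i^{s_i}\times Q_i).$$
Since $\operatorname{area}(\partial Z)<\rho$, by (2) it suffices to prove $\Delta(O_\rho,\Sigma)\to0$. We apply Lemma 3 with empty sets $Z_k$.

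**Position.** For $a\in A_i$ and $b\in Q_i$, consider the nested small, medium and large balls
$$B(a-Rb,s_i)\subset B(a-Rb_i,r_i+s_i)\subset B(a_i-Rb_i,\rho+r_i+s_i).$$
The slice of $O_\rho$ at $R$ is the union of the small balls. By the density assumptions, their interiors cover:

* each medium ball, except for a boundary shell of thickness $O(\rho s_i)$;
* each large ball, except for a boundary shell of thickness $O(\rho r_i)$;
* the $(\rho-O(\rho^2))$-neighborhood of $\Sigma_R$.

Thus $O_\rho$ accumulates only on $\Sigma$ and contains $\Sigma$ in its interior. This gives hypothesis 3.

**Normals.** We use an elementary fact. If $x\in B(c,t)$, and this ball lies in a half-space with outer unit normal $\omega$ whose boundary is within $O(\rho t)$ of $x$, then
$$x-c=t\big(\omega+O(\sqrt\rho)\big).$$

Work near a smooth point of $\Sigma$. By (4), the slices $\Sigma_R$ are smooth hypersurfaces there, with uniformly bounded curvature. If $(x,R)\in\partial O_\rho$, then $x$ lies on a small sphere and in no open small ball.

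Apply the fact to this small ball, using the tangent half-space of its medium ball at the point nearest $x$. Then apply it to the medium ball, using the corresponding half-space of the large ball. Finally apply it to the large ball, using a tangent half-space parallel to the tangent plane of $\Sigma_R$ at $a_i-Rb_i$. The three covering statements justify the three applications.

Hence the outer normal of the small ball at $x$ is within $O(\sqrt\rho)$ of the normal of $\Sigma_R$ pointing towards $x$. Call that outer normal $\omega$. At a smooth point, the conormal of $\partial O_\rho$ is $\omega\cdot(dx+dR\,b)$, with $|b-b_i|\le\rho^2$. Comparing with (4) at the nearby point $(a_i-Rb_i,R)\in\Sigma$ gives hypothesis 2.

**Area.** Consider short lines with $R$ fixed, parallel to the normal of the slice at the chosen point. On each side of $\Sigma$, the outer normal of $O_\rho$ has a component along these lines that has constant sign and is bounded away from zero. Almost every line therefore meets $\partial O_\rho$ at most once on each side. The area formula gives hypothesis 1, and Lemma 3 applies.

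Finally, for $0<t<\min s_i$, replace $Q$ by $Q^t$ and each radius $s_i$ by $s_i-t$. This leaves $O(A\times Q)$ unchanged and makes both sets finite unions of balls. ∎

## 7. Proof of Theorem 1(2)

Fix *cores* $K_j\subset B_j^\circ$ that are finite unions of closed balls. The set
$$\mathcal N=O(K_1\times B_2)\cup O(B_1\times K_2)$$
is a compact subset of $\Omega$, so it has positive distance from $\Lambda$.

Propositions A, B and C give finite unions of balls $A_k\subset B_1^\circ$ and $Q_k\subset B_2^\circ$ such that $\gamma_{O(A_k\times Q_k)}\to\gamma$ and the collision times tend to zero in measure. Since $|v|\le\sqrt{2\mathcal E}$, the probability of reaching $\mathcal N$ tends to zero.

Adding the cores changes the scatterer only inside $\mathcal N$. So the laws of the bodies $K_1\cup A_k$ and $K_2\cup Q_k$ also converge to $\gamma$. Let the cores exhaust the interiors and take a diagonal sequence. This is the required roughening.

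Now let $n\ge4$, let the $B_j^\circ$ be connected, and choose connected cores. Modify the construction of Proposition C in two ways.

* At the start, enlarge $Q_0$ by polygonal paths in $B_2^\circ$ joining all the $b_i$ to $K_2$.
* In choice 5, enlarge $Q_i$ by the segments joining its points to $b_i$.

The sets in choice 3 now have dimension at most $N-n+1\le N-2$. The rest of that proof used only that $Q_i$ is a compact semialgebraic $\rho s_i$-dense subset of $B(b_i,r_i)$, so it is unchanged.

Next, join the centers of all the balls of $A$ to $K_1$ by a finite union $\mathcal W$ of segments in $B_1^\circ$. Then
$$\dim O(\mathcal W\times Q)\le N-n+2\le N-2.$$
In the final thickening step, add $\mathcal W^t$ to the first body. For small $t$, the added set $O(\mathcal W^t\times Q^t)$ lies in a scatterer of arbitrarily small boundary area. By (2), it changes the law and the collision time arbitrarily little. With their cores, both bodies are now connected, and the diagonal argument applies as before. ∎
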